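\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newcommand{\from}{\colon}
\newcommand{\inverse}{^{-1}}
\DeclarePairedDelimiter{\set}{\{}{\}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{ass}[defin]{Assumption}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{A short proof of amalgamation for automorphisms\\ of ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Dobrowolski and Mennuni that ordered abelian groups with an automorphism have the Amalgamation Property. The amalgam is an explicit quotient of a direct sum, ordered by one application of Zorn's Lemma.

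The same proof covers ordered vector spaces over any ordered field and any number of commuting automorphisms, and it determines the strong amalgamation bases.
\end{abstract}

\tableofcontents

\bigskip

A sum of positive quantities is positive. This remains true if, before adding them up, we move them by maps which preserve signs. So, if $\sigma$ is an automorphism of a linearly ordered abelian group (an \emph{oag}, for short) and $x>0$, then $x+2\sigma(x)+\sigma^5(x)>0$, whereas $x-\sigma(x)$ may have any sign. The purpose of this note is to show that, in order to glue together oags with an automorphism, it is enough to understand expressions of the first kind.

By gluing we mean the following. An \emph{amalgam} of two embeddings $f\from A\to B$ and $g\from A\to C$ is a structure $D$ together with embeddings $i\from B\to D$ and $j\from C\to D$ such that $i\circ f=j\circ g$. A category of structures and embeddings has the \emph{Amalgamation Property}, or AP, iff it contains an amalgam of each such pair. For oags with no further structure the AP is classical, see Pierce~\cite{PierceTAMS,PiercePJM}; for linear orders with automorphisms, see~\cite{Lipparini} and the references there. The case where addition, order and automorphism are all present was settled by Dobrowolski and Mennuni~\cite[Theorem~5.10]{DM}. We reprove their theorem in full.

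\begin{alphthm}[Corollary~\ref{co:main}]\label{athm:main}
The AP holds for oags with an automorphism, for ordered $\mathbb Q$-vector spaces with an automorphism, and for ordered $\mathbb R$-vector spaces with an automorphism.
\end{alphthm}

This is the algebraic input to the proof, in~\cite[Section~6]{DM}, that the corresponding theories are $\mathsf{NIP}$ in positive logic. For later work on amalgamating automorphisms of valued fields, see~\cite{DGM}.

The proof in~\cite{DM}, which is the only earlier one known to us, occupies Sections~2 to~5 of that paper. It first reduces to real vector spaces, by means of a new version of the Hahn Embedding Theorem. It then analyses cuts to establish, on existentially closed structures, an Intermediate Value Property for polynomials in $\sigma$ and for minima of these. Finally, it amalgamates one point at a time, treating $\sigma$-algebraic points by factorising polynomials, and the others by cell decomposition and compactness. Several of these intermediate results are of independent interest; we neither use nor reprove them.

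Our proof consists of Lemma~\ref{lemma:cone} and Theorem~\ref{thm:ap}, and quotes nothing but Zorn's Lemma. We regard $A$, $B$, $C$ as modules over $\mathbb Z[\sigma,\sigma\inverse]$, and let $S$ be the set of non-zero Laurent polynomials with non-negative coefficients. We take the pushout of modules, factor out the elements killed by some member of $S$, and extend the partial order inherited from $B$ and $C$ to a maximal one. The latter is linear because the members of $S$ commute. Since nothing else about the ring matters, we obtain the following at no extra cost.

\begin{alphthm}[Theorem~\ref{thm:ap}]\label{athm:modules}
Let $R$ be a commutative ring, and let $S\subseteq R$ contain $1$ and be closed under sums and products. Then the AP holds for linearly ordered $R$-modules on which every element of $S$ preserves signs.
\end{alphthm}

The ingredients are old. Pierce~\cite{PiercePJM} obtains the amalgams of pure oags as homomorphic images of the pushout of abelian groups. Lemma~\ref{lemma:cone} is the classical argument for extending a partial order on a torsion-free abelian group to a linear one, see Fuchs~\cite{Fuchs}, with $S$ in place of the positive integers. Ribenboim~\cite{Ribenboim} generalised Fuchs' result to ordered modules, and Pruss~\cite{Pruss} proved an analogue for sets acted on by an abelian group, so we claim no novelty for the lemma. Viewing an oag with an automorphism as a module is also standard, see e.g.~\cite{LP}. Our contribution is the observation that, with $S$ chosen as above, these tools suffice to prove Theorem~\ref{athm:main}.

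We fix terminology in Section~\ref{sec:prelim}, prove the lemma in Section~\ref{sec:cones}, and deduce Theorems~\ref{athm:main} and~\ref{athm:modules} in Subsection~\ref{subsec:ap}. Subsection~\ref{subsec:forced}, on which these do not depend, records which points are identified in the amalgam and why commutativity is needed.

\section{Preliminaries}\label{sec:prelim}

An \emph{oag} is an abelian group with a translation-invariant linear order. Its automorphisms are required to preserve the order, and those of an ordered vector space are also required to be linear.

\begin{ass}\label{ass:RS}
Throughout, $R$ is a commutative ring with $1$, and $S$ is a subset of $R$ which contains $1$ and is closed under sums and products. By \emph{module} we mean $R$-module.
\end{ass}

\begin{defin}
An \emph{ordered module} is a module with a linear order which makes it an oag and is such that $sx>0$ whenever $s\in S$ and $x>0$. An \emph{embedding} of ordered modules is a strictly increasing $R$-linear map; equivalently, an $R$-linear map sending positive elements to positive elements.
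\end{defin}

\begin{rem}\label{rem:dictionary}
Let $K$ be $\mathbb Z$ or an ordered field, let $R\coloneqq K[\sigma,\sigma\inverse]$, and let $S$ be the set of non-empty finite sums of monomials $\lambda\sigma^n$ with $0<\lambda\in K$ and $n\in\mathbb Z$. Then Assumption~\ref{ass:RS} holds, and the category of ordered modules is that of oags with an automorphism if $K=\mathbb Z$, and that of ordered $K$-vector spaces with an automorphism otherwise.
\end{rem}
\begin{proof}
An $R$-module is a $K$-module with a $K$-linear bijection $\sigma$, and an $R$-linear map is a $K$-linear map commuting with $\sigma$. The positive elements of an oag are closed under sums. Hence they are closed under multiplication by $S$ if and only if they are closed under $\sigma$, $\sigma\inverse$, and multiplication by positive elements of $K$.
\end{proof}

\section{Maximal cones}\label{sec:cones}

\begin{defin}
Let $D$ be a module.
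\begin{enumerate}
\item A \emph{cone} in $D$ is a (possibly empty) subset of $D\setminus\set0$ which is closed under sums and under multiplication by elements of $S$.
\item We call $D$ \emph{$S$-torsion-free} iff $sx\ne0$ for all $s\in S$ and $x\in D\setminus\set0$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lemma:cone}
Let $P$ be a cone in an $S$-torsion-free module $D$. Then $D$ can be made into an ordered module in which every element of $P$ is positive.
\end{lemma}
\begin{proof}
The union of a chain of cones is a cone, so by Zorn's Lemma there is a maximal cone $Q\supseteq P$. Suppose that $x\ne0$ and that neither $x$ nor $-x$ lies in $Q$. The set
\[
Q\cup Sx\cup(Q+Sx)
\]
is closed under sums and under multiplication by $S$, and it contains both $Q$ and $x$. By maximality, it contains $0$. Since $0\notin Q$ and $0\notin Sx$, there is $s\in S$ with $-sx\in Q$. The same argument applied to $-x$ gives $t\in S$ with $tx\in Q$. As $st=ts$, we obtain
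\[
0=t(-sx)+s(tx)\in Q,
\]
a contradiction.

So, for every $x\ne 0$, one of $x$, $-x$ lies in $Q$, and only one because their sum does not. Declaring $x<y$ iff $y-x\in Q$ therefore gives the required order.
\end{proof}

\section{The Amalgamation Property}\label{sec:amalgam}

\subsection{Amalgamating ordered modules}\label{subsec:ap}

\begin{thm}\label{thm:ap}
The category of ordered modules has the AP.
\end{thm}
\begin{proof}
Given embeddings $f\from A\to B$ and $g\from A\to C$, define three subsets of the module $B\oplus C$ by
\begin{align*}
\Delta&\coloneqq\set{(f(a),-g(a)) : a\in A},\\
N&\coloneqq\set{z : sz\in\Delta\text{ for some }s\in S},\\
P&\coloneqq\set{(b,c) : b\ge0,\ c\ge0}\setminus\set{(0,0)}.
\end{align*}
Clearly $\Delta$ is a submodule contained in $N$, and $P$ is a cone. Also $N$ is a submodule: if $s,t\in S$ are such that $sz,tw\in\Delta$, and $r\in R$, then $st(rz+w)=rt(sz)+s(tw)\in\Delta$. The quotient
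\[
D\coloneqq(B\oplus C)/N
\]
is $S$-torsion-free: if $s\in S$ and $sz\in N$, then $tsz\in\Delta$ for some $t\in S$, so $z\in N$.

If $f(a)\ge0$ and $-g(a)\ge0$ then $a=0$, hence $P$ is disjoint from $\Delta$. Being closed under multiplication by $S$, it is then disjoint from $N$, so its image in $D$ is a cone. Use Lemma~\ref{lemma:cone} to order $D$ in such a way that this image consists of positive elements. The $R$-linear maps
\[
i(b)\coloneqq(b,0)+N,\qquad j(c)\coloneqq(0,c)+N
\]
send positive elements to positive elements, so they are embeddings, and $i\circ f=j\circ g$ because $\Delta\subseteq N$.
\end{proof}

\begin{co}\label{co:main}
The AP holds for oags with an automorphism and, for every ordered field $K$, for ordered $K$-vector spaces with an automorphism.
\end{co}
\begin{proof}
Apply Theorem~\ref{thm:ap} with $R$ and $S$ as in Remark~\ref{rem:dictionary}.
\end{proof}

\begin{rem}\label{rem:abelian}
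In Remark~\ref{rem:dictionary} we may replace the powers of $\sigma$ by the elements of any abelian group $G$, and $K[\sigma,\sigma\inverse]$ by the group ring $K[G]$. Hence Corollary~\ref{co:main} also holds for actions of $G$ by automorphisms, and in particular for any number of commuting automorphisms.
\end{rem}

\subsection{Forced identifications}\label{subsec:forced}

The amalgam constructed above identifies as few points as possible.

\begin{rem}\label{rem:forced}
In the proof of Theorem~\ref{thm:ap} we have $i(b)=j(c)$ if and only if $(b,-c)\in N$, that is, if and only if $sb=f(a)$ and $sc=g(a)$ for some $s\in S$ and $a\in A$. Such $b$ and $c$ are identified in every amalgam $(D',i',j')$, because $s(i'(b)-j'(c))=0$ and ordered modules are $S$-torsion-free.
\end{rem}

Call $A$ a \emph{strong amalgamation base} iff any two embeddings $f\from A\to B$ and $g\from A\to C$ have an amalgam in which $i(B)\cap j(C)=i(f(A))$.

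\begin{co}
An ordered module $A$ is a strong amalgamation base if and only if $sA=A$ for every $s\in S$.
\end{co}
\begin{proof}
Suppose that $sA=A$ for every $s\in S$, and that $i(b)=j(c)$ in the amalgam of Theorem~\ref{thm:ap}. Take $s$ and $a$ as in Remark~\ref{rem:forced} and write $a=sa'$. Then $s(b-f(a'))=0$, so $b\in f(A)$.

Conversely, suppose that $s\in S$ and $a\in A\setminus sA$. The localisation $S\inverse A$, with $x/t>0$ iff $x>0$, is an ordered module extending $A$, and its element $a/s$ is not in $A$. By Remark~\ref{rem:forced}, every amalgam of two copies of $S\inverse A$ over $A$ identifies the two copies of $a/s$.
\end{proof}

Forced identifications are also the reason why the automorphisms in Remark~\ref{rem:abelian} are asked to commute. The following is an explicit variant of~\cite[Example~5.12]{DM}.

\begin{eg}
Consider the ordered subgroups $A\coloneqq\mathbb Z[\pi,\pi\inverse]$ and $E\coloneqq(1+\pi)\inverse A$ of $\mathbb R$. Equip $A$ with the automorphisms $\sigma(x)\coloneqq\pi x$ and $\tau\coloneqq\mathrm{id}$. As $\pi$ is transcendental, there is an additive map $e\from E\to\mathbb Z$ sending $p(\pi)/(1+\pi)$ to $p(-1)$ for every Laurent polynomial $p$ over $\mathbb Z$, and it vanishes on $A$.

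Let $B$ and $C$ both be $E\times\mathbb Z$, ordered lexicographically with the first coordinate dominant, and with $\sigma(x,n)\coloneqq(\pi x,n)$. Let $\tau$ be the identity on $B$, and the map $(x,n)\mapsto(x,n+e(x))$ on $C$. Then $x\mapsto(x,0)$ embeds $(A,\sigma,\tau)$ in both. The point $u\coloneqq((1+\pi)\inverse,0)$ satisfies $u+\sigma(u)=(1,0)$, so an amalgam would have to identify its two copies. But $\tau$ fixes $u$ in $B$ and moves it in $C$. Hence oags with two arbitrary automorphisms do not have the AP.
\end{eg}

\end{document}
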